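\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cav}{cav}

\begin{document}

\title{The exact Sobolev regularity of homeomorphisms\\ with gradients of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $2\le m\le n$, $s\ge1$ and $1\le p<\infty$. We prove that a homeomorphism of class $W^{s,p}_{\rm loc}$ between open subsets of $\R^n$ can have a derivative of rank less than $m$ almost everywhere if and only if $sp<m$, $(s-1)p\le 1$ and $s<2$. A single homeomorphism serves for all these exponents, including those on the critical line $s=1+1/p$. We also prove that the Jacobian of a homeomorphism in $W^{2,1}$, or with derivative in $BV$, cannot vanish almost everywhere. This answers a question of Hencl. The construction is based on compositions of singular maps in generic position.
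\end{abstract}

\section{Introduction}

Let $\Om\subset\R^n$ be a non-empty bounded open set and let $2\le m\le n$. By the constant rank theorem, a $C^1$ map on $\Om$ whose derivative has rank less than $m$ cannot be injective. In this paper we find all the Sobolev spaces $W^{s,p}$, with $s\geq1$ and $1\le p<\infty$, in which this remains true.

For $s=1$ the answer is known. Hencl \cite{Hencl11} constructed, for every $p<n$, a $W^{1,p}$ homeomorphism with $J_f=0$ a.e., and his construction was refined in \cite{Cerny11,DoHeSc14,Cerny15}. For general $m$, the optimal range $p<m$ was reached independently by Liu and Mal\'y \cite{LiMa16} and by Faraco, Mora-Corral and Oliva \cite{FMO}; see also \cite{Oliva16}. The map of \cite{FMO} comes from a staircase laminate. It is the gradient of a convex function, it is bi-H\"older, and its derivative lies in weak $L^m$.

Much less is known for $s>1$. A continuous $W^{s,p}$ map belongs locally to $W^{1,sp}$, so the condition $sp<m$ is necessary. For $s=2$ and $m=n$ this leaves the range $1\le p<n/2$. In his list of open problems, Hencl \cite[Section 4]{Hencl25} asks whether a $W^{2,p}$ homeomorphism with $J_f=0$ a.e.\ exists in that range, and whether there is at least one with $Df\in BV$. Some convex integration schemes yield a small amount of fractional differentiability of the gradient \cite{RZZ18}, but we know of no earlier result of this kind for homeomorphisms of low rank.

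We show that there is exactly one further obstruction, which depends neither on $m$ nor on $n$. Homeomorphisms of rank less than $m$ exist in $W^{s,p}_{\rm loc}$ precisely when
\begin{equation}\label{range}
 sp<m,\qquad (s-1)p\le 1\qquad\text{and}\qquad s<2 .
\end{equation}
The two halves of this statement are the following theorems.

\begin{thm}\label{th1}
Let $\Om\subset\R^n$ be a bounded open set, $2\le m\le n$ and $\delta>0$. There exists a homeomorphism $f:\overline\Om\to\overline\Om$ such that:
\begin{enumerate}[i)]
\item $f=\id$ on $\partial\Om$ and $|f-\id|<\delta$ in $\Om$.
\item $f\in W^{1,q}(\Om,\R^n)$ for all $q<m$, and $\rank Df<m$ a.e.\ in $\Om$.
\item $f\in W^{s,p}_{\rm loc}(\Om,\R^n)$ for all $s,p\ge1$ satisfying \eqref{range}.
\item If $\Om$ is Lipschitz, then $f\in W^{s,p}(\Om,\R^n)$ for all those $s,p$ with $(s-1)p<1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{th2}
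Let $2\le m\le n$ and let $f\in W^{1,1}_{\rm loc}(\Om,\R^N)$ be continuous and injective, with $\rank Df<m$ a.e. Let $s\ge1$ and $1\le p<\infty$. Then:
\begin{enumerate}[a)]
\item $Df\notin BV_{\rm loc}(\Om)$.
\item If $f\in W^{s,p}_{\rm loc}$, then \eqref{range} holds.
\item If $f\in W^{s,p}_{\rm loc}$ and $f^{-1}$ is H\"older with exponent $\beta\in(0,1]$, then $(s-1)p\le1-\beta$.
\end{enumerate}
\end{thm}

Part a) answers both of Hencl's questions in the negative: the Jacobian of a homeomorphism with $Df\in BV_{\rm loc}$ is non-zero on a subset of positive measure of every ball. In contrast, there is in every dimension a homeomorphism with $\rank Df\le1$ a.e.\ that lies in $W^{s,1}$ for all $s<2$.

The space $W^{2,1}$ is an exceptional point of the critical line $s=1+1/p$, since the examples do exist on that line for $1<p<m-1$. For instance, when $n\ge4$ there is a homeomorphism in $H^{3/2}_{\rm loc}$ with zero Jacobian, and in no dimension is there one in $H^s_{\rm loc}$ with $s>3/2$. Part c) shows that the H\"older estimates of \cite{FMO} have to be given up as $s$ grows; on the critical line the inverse has no H\"older exponent at all.

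Our map is not constructed as a gradient. Theorem \ref{th2} applies to gradients of strictly convex $C^1$ functions, but we do not know whether these attain the whole range \eqref{range}. Nor do we prove that the bound in c) is optimal.

The proof of Theorem \ref{th1} works with finite compositions of explicit maps, and repeatedly replaces each factor by a longer composition that is closer to being a homeomorphism. Several ingredients are borrowed. Projecting onto a skeleton and averaging over translations go back to Federer and Fleming \cite{FeFl60} and Hardt and Lin \cite{HaLi87}; Conti and Dolzmann \cite{CoDo15} use the averaging to compose deformations. The composition theorem with a smooth outer map is due to Brezis and Mironescu \cite{BrMi01}, see also \cite{MaSh02}. The dilation of a Cantor set in Lemma \ref{cantor} is of the type introduced by Ponomarev \cite{Pono71}. Theorem \ref{th2} rests on Lipschitz approximation outside a set of small capacity, an idea used for level sets of planar functions in \cite{BKK13}.

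The paper is organized as follows. Section \ref{sketch} explains where the conditions \eqref{range} come from, and Section \ref{notation} fixes the notation. Section \ref{composition} estimates compositions of randomly translated Sobolev maps. Section \ref{words} introduces the compositions that we use, which we call words. Section \ref{construction} contains the main constructions. Theorem \ref{th1} is proved in Section \ref{proof} and Theorem \ref{th2} in Section \ref{sharpness}, which can be read right after Section \ref{notation}.

\section{Sketch of the proof}\label{sketch}

This section is informal and is not used later. Put $\gamma=(s-1)p$. If a gradient oscillates with amplitude $\lambda$ at scale $r$ on a set $V$, the $p$-th power of the $W^{s,p}$ norm receives a contribution of about
\[
 \lambda^p\, r^{-\gamma}\,|V| .
\]

Let $\phi$ be a smooth staircase function. The map $(\phi(x_1),\dots,\phi(x_n))$ has rank less than $m$ outside a union of tubes of codimension $m$. We can push all points out of those tubes with maps that look like $y/|y|$, $y\in\R^m$. The result is a \emph{patch}: a map of low rank on a cube, which is neither continuous nor injective. Both defects can be reduced by using smaller patches.

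To reduce a discontinuity, we smooth $y/|y|$ in a tube of radius $\rho$ and cover the tube with patches. This costs $\rho^{m-sp}$, which explains the first condition in \eqref{range}.

To shorten the fibres, we cut them with steps of very small height. The rank then becomes too large near a set that meets every fibre, and we cover this set with patches. If it is a slab of thickness $r$, the cost is $r^{1-\gamma}$, which is small when $\gamma<1$.

For $\gamma=1$ a slab is too expensive. However, all vertical lines in $\R^m$ can also be blocked by a totally disconnected Cantor set of dimension $m-1$. We can dilate its pieces of generation $N$ by a large factor $M$, in $N$ equal steps, at a cost $C_M N^{1-p}$. This is small when $p>1$. After the dilation the patches occupy smaller cubes, and they cost only $M^{p+1-m}$.

The new patches have the same two defects, so the process is repeated indefinitely. Patches overlap, and we combine them by composition, which preserves low rank. Small generic translations keep the compositions in the Sobolev class.

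\section{General notation}\label{notation}

A \emph{box} is a product of bounded open intervals. A cube $Q$ has side $\ell(Q)$, and $tQ$ is the concentric cube of side $t\ell(Q)$; the same notation is used for balls. We put $Q_0=[0,1]^n$. The centred maximal function of $|h|$ is $\mathcal Mh$. The sign $\lesssim$ denotes an inequality up to a constant, which may always depend on $n$, $m$ and the exponents.

For $p\ge1$ and $0<\gamma<p$ we write
\[
 [h]_{U}^p=[h]_{p,\gamma,U}^p=\int_U\int_U\frac{|h(x)-h(y)|^p}{|x-y|^{n+\gamma}}\,dx\,dy ,
\]
and we omit $U$ when $U=\R^n$. For $1<s<2$, a map $f\in W^{1,p}(U)$ is in $W^{s,p}(U)$ when $[Df]_U<\infty$ with $\gamma=(s-1)p$. We recall that, if $\omega_h(t)=\sup_{|z|\le t}\|h(\cdot+z)-h\|_{p}$, then
\begin{equation}\label{modulus}
 [h]^p\approx\int_0^\infty\omega_h(t)^p\,\frac{dt}{t^{1+\gamma}},\qquad \omega_h(t)\le\min\{2\|h\|_p,\ t\|Dh\|_p\}.
\end{equation}
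In particular,
\begin{equation}\label{interp}
 [h]^p\lesssim\|h\|_p^{p-\gamma}\|Dh\|_p^\gamma .
\end{equation}

For $s>1$, condition \eqref{range} says that $(p,\gamma)$ belongs to
\[
 \mathcal A=\{(p,\gamma):\ p\ge1,\ \ 0<\gamma\le1,\ \ \gamma<p,\ \ p+\gamma<m\}.
\]
Given $(p,\gamma)\in\mathcal A$, we put $q=p+\gamma\in(1,m)$ and
\[
 \E(u)=\|Du\|_q^q+[Du]^p .
\]

For $f:\R^n\to\R^n$ let $\Sigma(f)=\supp(f-\id)$. We say that $f$ \emph{acts in} a set if $\Sigma(f)$ is a compact subset of its interior. Let $\X$ be the class of Borel maps $f=\id+u$ such that $u\in W^{1,1}$ has compact support and $\E(u)<\infty$ for all $(p,\gamma)\in\mathcal A$. The set $\mathcal A$ is the convex hull of its rational points, so by H\"older's inequality it is enough to consider those. The corresponding countably many norms $\|Du\|_q+[Du]$ define a separable metric $d$ on $\X$. The maps with $\Sigma(f)$ in a given compact set form a complete subspace. Convergence and continuity in $\X$ always refer to maps acting in a fixed ball.

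For $a\in\R^n$ and $f=\id+u$, we write $f^a(x)=x+u(x-a)$. Both $f^a$, as $a\to0$, and the mollifications of $f$ converge to $f$ in $\X$.

\section{Composition of Sobolev maps}\label{composition}

\begin{lem}\label{comp}
Let $f=\id+u$ and $g$ belong to $\X$ and act in a given ball, on which the constants below depend.
\begin{enumerate}[(a)]
\item If $u$ is smooth, then $f\circ g\in\X$, and it depends continuously on $(u,g)\in C^2\times\X$. If $\|u\|_{C^2}\le1$, then $\E(u\circ g)\lesssim1+\E(g-\id)$.
\item For a.e.\ $a$ we have $f^a\circ g\in\X$ and $D(f^a\circ g)=Df^a(g)Dg$ a.e. Moreover,
\[
 \int_{|a|<1}\E(f^a\circ g-\id)\,da\le C_f\,(1+\E(g-\id)).
\]
\item If $f_k\to f$ and $g_k\to g$ in $\X$, then $d(f_k^a\circ g_k,f^a\circ g)\to0$ locally in measure with respect to $a$.
\end{enumerate}
\end{lem}

\begin{proof}
We restrict $a$ to a bounded set and take a ball $B$ such that all the maps involved act in $\frac12B$. Let $G=\mathcal M(\mathbf 1_{5B}Dg)$. Then $|Dg|\le G$ a.e.\ in $B$ and, since $q>1$, we have $\int G^q\lesssim1+\E(g-\id)$.

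Suppose that $u$ is smooth. We have $f\circ g=g+u\circ g$, and $h=D(u\circ g)$ is supported in $\frac12B$, so $[h]^p\lesssim[h]_B^p+\|h\|_p^p$. By symmetry, in $[h]_B$ we only need the pairs with $G(x)\le G(y)$. For a.e.\ such pair, $|g(x)-g(y)|\le C|x-y|G(y)$ and
\begin{equation}\label{pointwise}
 |h(x)-h(y)|\le|Du(g(x))|\,|Dg(x)-Dg(y)|+|Du(g(x))-Du(g(y))|\,G(y).
\end{equation}
The last term is at most $C\|u\|_{C^2}\min\{1,|x-y|G(y)\}G(y)$. As $0<\gamma<p$, integration in $x$ gives
\[
 [h]^p_B\lesssim\|u\|_{C^2}^p\Big([Dg]^p+\int G^q\Big).
\]
Together with $|h|\le\|u\|_{C^2}G$, this proves the estimate in (a) and the continuity in $u$, uniformly for $g$ in bounded sets. If $g_k\to g$, pass to a subsequence along which the norms of $g_k-g$ are summable. Replace $|Dg|$ and $|Dg(x)-Dg(y)|$ above by the suprema of the same quantities for $g_k$. This gives integrable majorants, and dominated convergence completes the proof of (a).

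Now let $h_a=D(u(g-a))$. We apply \eqref{pointwise} to $u(\cdot-a)$ and integrate first in $a$. For $r=p,q$ we get $\int\|h_a\|_r^r\,da\le\|Du\|_r^r\int_BG^r$ and, by \eqref{modulus},
\begin{align*}
 \int[h_a]_B^p\,da&\lesssim\|Du\|_p^p[Dg]^p+\int_BG(y)^p\int_0^\infty\omega_{Du}(CtG(y))^p\frac{dt}{t^{1+\gamma}}\,dy\\
 &\lesssim\|Du\|_p^p[Dg]^p+[Du]^p\int G^q .
\end{align*}
These estimates involve only the norms of $\X$, and $h_a$ is linear in $u$. For a general $u$, the mollifications of $u$ and $Du$ converge at $g(x)-a$ for a.e.\ $(x,a)$, by Fubini's theorem. Hence the estimates and the chain rule pass to the limit, which gives (b). The same estimates reduce (c) to the case where $f_k=f$ is smooth, and this case follows from (a).
\end{proof}

Given $f_1,\dots,f_N\in\X$ and $a=(a_1,\dots,a_N)\in(\R^n)^N$, put $F_a=f_1^{a_1}\circ\dots\circ f_N^{a_N}$. The \emph{orbit} of $x$ is the sequence $x_N=x$, $x_{i-1}=f_i^{a_i}(x_i)$. The sets of parameters that appear below are measurable, because $F_a(x)$ is Borel in $(a,x)$ and the norms of $\X$ are lower semicontinuous in $L^1_{\rm loc}$. Lemma \ref{comp}, Fubini's theorem and induction on $N$ give the following.

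\begin{lem}\label{compN}
For a.e.\ $a$, the map $F_a$ is in $\X$ and obeys the chain rule. The function $\E(F_a-\id)$ is locally integrable in $a$. The map $a\mapsto F_a$ depends continuously on $(f_1,\dots,f_N)\in\X^N$ with respect to local convergence in measure. If $Z$ is a null set, then for a.e.\ $a$ the orbit of a.e.\ point satisfies $x_i\notin Z+a_i$ for $1\le i\le N$.
\end{lem}

We will also paste together many copies of one composition. Let $\mathcal W$ be either the grid of closed unit cubes or a dyadic Whitney decomposition of $\Om$. The sides of touching cubes differ by a factor of at most $4$. If two cubes do not touch, their distance in the maximum norm is at least a quarter of the larger side. We split $\mathcal W$ into $L=L(n)$ classes, each consisting of pairwise disjoint cubes, and we fix
\[
 \delta_0=\frac1{200L}.
\]
Suppose that, for all $|a|<\theta$, the maps $f_i^{a_i}$ act in $\frac98Q_0$ and $|F_a-\id|\le\delta_0$. Select some cubes of $\mathcal W$. For each selected $Q$ choose $a_Q$ in $\{|a|<\theta\}$, uniformly and independently, and let $F_Q$ be the conjugate of $F_{a_Q}$ by the homothety that takes $Q_0$ to $Q$. For the other cubes put $F_Q=\id$. The \emph{pasted map} $F$ is the composition of all the $F_Q$, one class after another.

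\begin{lem}\label{paste}
Let $Q\in\mathcal W$. The successive images of a point $x\in\frac98Q$ under the maps $F_{Q'}$ stay within $\ell(Q)/50$ of $x$. After conjugation by the homothety that takes $Q$ to $Q_0$, the restriction of $F$ to $\frac98Q$ agrees with a map $\tilde F_Q$ which acts in a fixed ball, and the expectation of $\E(\tilde F_Q-\id)$ is bounded independently of $Q$ and of the selection.
\end{lem}

\begin{proof}
If $Q'$ and $Q''$ do not touch, the distance between $\frac98Q'$ and $\frac98Q''$ is at least one eighth of the larger side. By induction on the classes, $x$ is therefore moved only by cubes that meet $Q$, at most once in each class, and each time by at most $4\delta_0\ell(Q)$. Let $\tilde F_Q$ be the rescaled composition of the $F_{Q'}$ with $Q'\cap Q\ne\emptyset$. Up to homothety there are finitely many ordered configurations of these cubes, so Lemma \ref{compN} applies.
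\end{proof}

Local estimates are added up by means of the inequality
\begin{equation}\label{sum}
 [h]^p\lesssim\sum_{Q\in\mathcal W}\Big([h]^p_{\frac98Q}+\ell(Q)^{-\gamma}\int_Q|h|^p\Big),
\end{equation}
valid when $h$ vanishes outside the union of $\mathcal W$. It holds because $|x-y|\ge\ell(Q)/16$ for $x\in Q$ and $y\notin\frac98Q$.

\section{Letters and words}\label{words}

We use two kinds of elementary maps, called \emph{letters}. Each letter $f$ comes with two closed sets $\Delta(f)\subset\Gamma(f)\subset\R^n\times\R^n$. The set $\Gamma(f)$ is its graph, with the holes filled in. The set $\Delta(f)$ is the part of it where we do not require low rank.

\begin{defn}
A \emph{smooth letter} is a $C^\infty$ map $f\in\X$ which is a $C^2$ limit of $C^\infty$ diffeomorphisms $f_\tau$ with $\Sigma(f_\tau)\subset\Sigma(f)$. A point is \emph{flat} for $f$ if, in a neighbourhood of it, $f$ depends on at most $m-1$ of the coordinates. We let $\Gamma(f)$ be the graph of $f$, and $\Delta(f)$ the part of the graph over the points that are not flat.
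\end{defn}

For the second kind, fix a smooth $\zeta:[0,\infty)\to[0,\frac14]$ with $-1<\zeta'\le0$, equal to $\frac14$ near $0$ and to $0$ near $[\frac12,\infty)$. Write $x=(y,z)$, where $y$ consists of any $m$ of the coordinates, and let $\chi\in C_c^\infty(\R^{n-m},[0,1])$. When $n=m$ there is no variable $z$, and all cut-off functions of $z$ are equal to $1$. Put
\[
 S(y,z)=\Big(y+\chi(z)\zeta(|y|)\frac y{|y|},\ z\Big)\quad\text{for } y\ne0,\qquad S(0,z)=(0,z).
\]

\begin{defn}
The map $S$ is a \emph{cavity} of size $1$, with \emph{axis} $\{y=0\}$. We let $\Delta(S)$ be the closure of the graph of $S$ over $\{y\ne0\}$, and
\[
 \Gamma(S)=\Delta(S)\cup\{((0,z),(y,z)):\ |y|\le\chi(z)/4\}.
\]
Cavities of size $\ell$ are obtained by conjugating all these objects with a map $x\mapsto\ell x+a$.
\end{defn}

Let $\kappa$ be smooth and non-decreasing, with $\kappa(t)=t$ near $0$ and $\kappa=1$ on $[1,\infty)$. For small $\rho$, define $S_\rho$ like $S$, with $\zeta(|y|)\kappa(|y|/\rho)$ in place of $\zeta(|y|)$. Then $S_\rho$ is a diffeomorphism, $S_\rho=S$ for $|y|\ge\rho$, and $|D^iS_\rho|\lesssim\rho^{-i}$ for $i=1,2$. The graph of $S_\rho$ lies within $2\rho$ of $\Gamma(S)$. By \eqref{interp}, $\E(S_{\rho/2}-S_\rho)\lesssim\rho^{m-q}$. Summing a geometric series, we find that $S\in\X$ and $S_\rho\to S$ in $\X$.

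A \emph{word} is a finite list $w=(f_1,\dots,f_N)$ of letters. We also write $w$ for the map $f_1\circ\dots\circ f_N$, and $vw$ for the concatenation of two words. We put $\Sigma(w)=\bigcup_i\Sigma(f_i)$, and $w$ acts in a set if all its letters do. For $a\in(\R^n)^N$ we put $w^a=(f_1^{a_1},\dots,f_N^{a_N})$. For $a\in\R^n$, the same symbol means that every letter is translated by $a$.

A \emph{chain} is a sequence $x_N,\dots,x_0$ with $(x_i,x_{i-1})\in\Gamma(f_i)$ for all $i$. It is a \emph{$\Delta$-chain} if $(x_i,x_{i-1})\in\Delta(f_i)$ for all $i$. Every orbit is a chain. Let $\Gamma(w)$ and $\Delta(w)$ be the sets of pairs $(x_N,x_0)$ given by the chains and by the $\Delta$-chains, respectively. They are closed and agree with the diagonal outside a compact set, and $\Gamma(w)$ projects onto both factors. Define
\begin{align*}
 \disp w&=\max\{|x-y|:(x,y)\in\Gamma(w)\},\\
 \fib w&=\max\{|x-x'|:(x,y),(x',y)\in\Gamma(w)\},\\
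 \cav w&=\max\{|y-y'|:(x,y),(x,y')\in\Gamma(w)\}.
\end{align*}
The last two numbers measure the failure of injectivity and of continuity. We say that $w$ \emph{covers} a set $K$ if no $\Delta$-chain ends at a point $x_0\in K$.

A word $v$ is \emph{$\theta$-near} $w$ if $\Gamma(v)$, $\Delta(v)$ and $\Sigma(v)$ lie in the $\theta$-neighbourhoods of $\Gamma(w)$, $\Delta(w)$ and $\Sigma(w)$. We say that $w_k\to w$ \emph{geometrically} if, for every $\theta>0$, the word $w_k$ is eventually $\theta$-near $w$. The following rules follow from the definitions, by extracting convergent subsequences of chains.
\begin{enumerate}[(W1)]
\item The set of points covered by a word is open. If $v$ covers $K$, so does $vw$. If $w$ covers the closed $\eta$-neighbourhood of $K$ and $\disp v\le\eta$, then $vw$ covers $K$.
\item Geometric convergence is preserved by concatenation, and $w^a\to w$ geometrically as $a\to0$.
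\item If $w_k\to w$ geometrically, each of the following properties passes from $w$ to $w_k$ for large $k$: $\disp w<\ve$; $\fib w<\ve$; $\cav w<\ve$; covering a given compact set; acting in a given set.
\end{enumerate}

\begin{defn}
A word $w$ is \emph{regular} if $w\in\X$, the orbit of a.e.\ point enters each cavity off its axis, and for every $\theta>0$ the set $\{a\in(\R^n)^N:|a|<\theta,\ d(w^a,w)<\theta\}$ has positive measure.
\end{defn}

\begin{lem}\label{regular}
Let $w=(f_1,\dots,f_N)$ be a word.
\begin{enumerate}[(a)]
\item The word $w^a$ is regular for a.e.\ $a\in(\R^n)^N$. Every letter is regular. If $w$ is regular and $f$ is a smooth letter, then $fw$ is regular.
\item If $w$ is regular and covers $K$, then $\rank Dw(x)<m$ for a.e.\ $x$ with $w(x)\in K$.
\item Let $w$ be regular, let $\theta>0$ and let $B$ be a ball. There is $\theta_1>0$ with the following property. If $v_1,\dots,v_N$ are regular words acting in $B$ with $d(v_i,f_i)<\theta_1$, and $\theta_2>0$, then there is a regular word
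\[
 \tilde w=(v_1^{a_1'})^{a_1}\cdots(v_N^{a_N'})^{a_N},\qquad a_i\in\R^n,\quad|a_i|<\theta,\quad|a_i'|<\theta_2,
\]
with $d(\tilde w,w)<\theta$. Here $a_i'$ has one entry for each letter of $v_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider the image of the Gaussian measure under $a\mapsto(a,w^a)$. Since $\X$ is separable, $(a,w^a)$ lies in the support of this measure for a.e.\ $a$. This is the last condition in the definition, and the other two follow from Lemma \ref{compN}. The remaining claims follow from the continuity of translations and from Lemma \ref{comp}(a).

(b) If the orbit of $x$ avoids the axes, then each letter is smooth near the corresponding point, and the steps made by cavities belong to their sets $\Delta$. The orbit is not a $\Delta$-chain, so it passes through a flat point of a smooth letter. The classical chain rule gives the claim.

(c) By the regularity of $w$ and Lemma \ref{compN}, there is $\theta_1$ such that the following holds. Whenever $g_i\in\X$ act in $2B$ and $d(g_i,f_i)<\theta_1$, the set of $|a|<\theta$ with $d(g_1^{a_1}\circ\dots\circ g_N^{a_N},w)<\theta$ has positive measure. As the $v_i$ are regular, this applies to $g_i=v_i^{a_i'}$ for a set of $|a'|<\theta_2$ of positive measure. Thus $d(\tilde w,w)<\theta$ for a set of $(a,a')$ of positive measure. The list of translations of the individual letters is a surjective linear function of $(a,a')$, so $\tilde w$ is regular for a.e.\ $(a,a')$.
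\end{proof}

\section{Construction of the words and approximation of the letters}\label{construction}

We begin with the staircases. Given $J\subset\{1,\dots,n\}$ and $j\in J$, we write $x'=(x_i)_{i\notin J}$ and $\pi_j(x)=(x',x_j)$. A \emph{vertical segment} is a set of the form $\{x'\}\times[t_1,t_2]$.

\begin{lem}\label{stair}
Let $R_0\Subset R_1$ be boxes and let $\delta>0$ be small enough, depending only on them. For $j\in J$, let $O_j$ be an open set that meets every vertical segment of length $\delta$ in $\pi_j(R_1)$. Then there is a smooth letter $\Lambda$ which acts in $R_1$, preserves $x'$ and has $\disp\Lambda\le2n\delta$. On $R_0$ its $j$-th component has the form $\phi_j(x',x_j)$, where $\partial\phi_j/\partial x_j$ vanishes outside a compact subset of $O_j$.
\end{lem}

\begin{proof}
Take a box $R'$ with $R_0\Subset R'\Subset R_1$. Let $\{\vartheta_k\}_{k\in\Z}$ be a smooth partition of unity on $\R$ with $\supp\vartheta_k\subset\{|t-k\delta|<\delta\}$ and $\int\vartheta_k=\delta$. Fix $j\in J$, and consider the indices $k$ for which $\supp\vartheta_k$ meets the $j$-th side of $R'$. For each of them, adding finitely many bump functions and normalizing, we find a smooth $\sigma_k(x',t)\ge0$ with compact support in $O_j\cap\{|t-k\delta|<\delta\}$, such that $\int\sigma_k(x',t)\,dt=\delta$ for all $x\in R'$. Put
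\[
 \phi_j(x',t)=t+\sum_k\int_{-\infty}^t\big(\sigma_k(x',\tau)-\vartheta_k(\tau)\big)\,d\tau .
\]
For those $x'$ we have $|\phi_j-t|\le2\delta$ and $\partial_t\phi_j\ge0$. On $\pi_j(R')$ we have $\partial_t\phi_j=\sum_k\sigma_k$.

Let $0\le\chi_j\le1$ be a cut-off function of the variables other than $x_j$, supported in the projection of $R'$ and equal to $1$ on a fixed neighbourhood of the projection of $\overline{R_0}$. Let $\Lambda_j$ replace $x_j$ by $x_j+\chi_j\,(\phi_j(x',x_j)-x_j)$ and keep the other coordinates. The maps $(1-\tau)\Lambda_j+\tau\id$, $0<\tau<1$, are diffeomorphisms. Let $\Lambda$ be the composition of the $\Lambda_j$. These maps move different coordinates, so $\Sigma(\Lambda)=\bigcup_j\Sigma(\Lambda_j)$ and $\Lambda$ is a smooth letter. For small $\delta$, all the cut-offs equal $1$ along the orbits of points of $R_0$, which gives the stated form.
\end{proof}

The next lemma constructs the patch of Section \ref{sketch}.

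\begin{lem}\label{basic}
There is a regular word $w_0$ which acts in $\frac98Q_0$, covers $\frac{11}{10}Q_0$ and has $\disp w_0<\delta_0$.
\end{lem}

\begin{proof}
Take boxes with $\frac{11}{10}Q_0\subset R_0\Subset R_1\Subset\operatorname{int}\frac98Q_0$, and a small $\delta$. Let $\Lambda$ be given by Lemma \ref{stair} with $J=\{1,\dots,n\}$ and
\[
 O_j=\{t\in\R:\dist(t,\delta\Z)<\delta/(4\sqrt m)\}.
\]
For each set $I$ of $m$ indices and each $c\in\delta\Z^I$ in the projection of $R_1$, take a cavity of size $\delta$ with axis $\{x_I=c\}$ that acts in $\frac98Q_0$ and has $\chi=1$ on the projection of $R_1$. Let $w$ consist of $\Lambda$ followed by all these cavities, grouped according to $I$. The cavities of one group preserve the disjoint tubes $\{|x_I-c|<\delta/2\}$. Hence every chain has diameter at most $C\delta$.

Suppose that a $\Delta$-chain ends in $\frac{11}{10}Q_0$. It lies in $R_0$ if $\delta$ is small. After it has passed through the group $I$, we have $\dist(x_I,\delta\Z^I)\ge\delta/4$. No cavity decreases any of the numbers $\dist(x_i,\delta\Z)$. So the point $x$ at which the chain reaches $\Lambda$ satisfies this inequality for every $I$, and $x_j\in O_j$ for at most $m-1$ indices $j$. Thus $x$ is flat for $\Lambda$, which is a contradiction. By (W2), (W3) and Lemma \ref{regular}(a), we can take $w_0=w^a$ for a suitable small $a$.
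\end{proof}

Now we compute the cost of covering a set with patches of size $r$.

\begin{lem}\label{cover}
Let $K$ be compact, let $r>0$, and let $V$ be the $4\sqrt n\,r$-neighbourhood of $K$. Let $\Psi$ be a smooth letter with $|D\Psi|+r|D^2\Psi|\le\lambda$ in $V$. Then there is a regular word $\Theta$ which acts in $V$, covers $K$ and has $\disp\Theta\le r$, such that $h=D(\Psi\circ\Theta-\Psi)$ satisfies
\[
 \|h\|_q^q\lesssim\lambda^q|V|,\qquad[h]^p\lesssim\lambda^pr^{-\gamma}|V|
\]
for every rational $(p,\gamma)\in\mathcal A$. The constants do not depend on $K$, $r$, $\lambda$ or $\Psi$.
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Let $\Theta$ be the word obtained by pasting randomly translated copies of $w_0$, as in Section \ref{composition}, on the unit cubes that meet $K$. We take the translations so small that the copies keep the geometric properties in Lemma \ref{basic}. The word $\Theta$ is almost surely regular. As in Lemma \ref{paste}, the total displacement of a chain over any run of consecutive copies is at most $1/50$. If a chain ends in a selected cube $Q$, the part of it that corresponds to the copy on $Q$ therefore ends in $\frac{11}{10}Q$, and is not a $\Delta$-chain. So $\Theta$ covers $K$.

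The function $h$ vanishes on $\frac98Q$ unless $Q$ meets a selected cube. There are at most $|V|$ such cubes $Q$, and they satisfy $3Q\subset V$. Given one of them, subtract a constant from $\Psi$ and multiply by a cut-off equal to $1$ on $2Q$. This gives a map $u$ supported in $3Q$, with $\|u\|_{C^2}\lesssim\lambda$ and $h=D(u\circ\Theta-u)$ on $\frac98Q$. By Lemmas \ref{comp}(a) and \ref{paste}, the expectation of $[h/\lambda]^p_{\frac98Q}+\int_Q|h/\lambda|^q$ is bounded. By \eqref{sum}, the expectation of $[h/\lambda]^p+\|h/\lambda\|_q^q$ is at most $C_i|V|$, where $i=1,2,\dots$ enumerates the rational points of $\mathcal A$. By Chebyshev's inequality, with probability at least $\frac12$ these quantities are at most $2^{i+1}C_i|V|$ for all $i$ simultaneously.
\end{proof}

Next we define the Cantor sets that block the fibres. Let $b=2^m$. For $k\in\Z^m$, call the cube $\ell(k+[0,1]^m)$ \emph{marked} if
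\[
 k_m\equiv\sum_{i=1}^{m-1}2^i\,(k_i\bmod 2)\pmod b .
\]
Each vertical column of the grid has exactly one marked cube among any $b$ consecutive ones. Marked cubes in neighbouring columns have heights $k_m$ that differ by a non-zero even number. Hence the doubles $2Q$ of the marked cubes of side $\ell$ have disjoint interiors.

Let $\Q_0$ be a finite family of marked cubes of side $\ell$. Let $\Q_{k+1}$ consist of the marked cubes of side $\ell b^{-k-1}$ contained in a cube of $\Q_k$, and put
\[
 \C=\bigcap_{k\ge0}\bigcup_{Q\in\Q_k}Q .
\]
Each cube has one child in each of its $b^{m-1}$ columns. So the union of $\Q_k$ has measure $Cb^{-k}$, and every vertical line that meets a cube $Q\in\Q_0$ meets $\C\cap Q$.

The following lemma is the step that reaches the critical line.

\begin{lem}\label{cantor}
Let $Z\subset\R^{n-m}$ be compact and let $U$ be a bounded open set containing $2Q\times Z$ for all $Q\in\Q_0$. For every $\theta>0$ there is a regular word $v$ which acts in $U$, covers $\C\times Z$ and satisfies $\disp v<\theta$ and $d(v,\id)<\theta$.
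\end{lem}

\begin{proof}
Let $M\ge2$, let $N$ be large, and define $\ve$ by $(1-\ve)^N=1/M$, so that $\ve\le(\log M)/N$. Constants may depend on $\Q_0$, $Z$ and $U$. They do not depend on $N$, and they depend on $M$ only if written $C_M$.

Fix $\psi\in C_c^\infty((-1,1)^m)$ with $\psi=1$ on $[-\frac34,\frac34]^m$. Let $\xi_k:\R^m\to\R^m$ be given by
\[
 \xi_k(y)=y-\ve\sum_{Q\in\Q_k}\psi\Big(\frac{y-c_Q}{\ell(Q)}\Big)(y-c_Q),
\]
where $c_Q$ is the centre of $Q$. This is a diffeomorphism that preserves each $2Q$ and contracts $\frac32Q$ by the factor $1-\ve$. Put $\Psi_k=(\xi_0\circ\dots\circ\xi_{k-1})^{-1}$, with $\Psi_0=\id$. The doubles of the children of $Q$ lie in $\frac32Q$. By induction, $\Psi_k^{-1}$ is a homothety of ratio $(1-\ve)^k$ on $2Q$ for each $Q\in\Q_k$. Consequently, for $k<N$ the difference $u_k=\Psi_{k+1}-\Psi_k=(\xi_k^{-1}-\id)\circ\Psi_k$ satisfies
\begin{equation}\label{uk}
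 |\supp u_k|\lesssim b^{-k},\qquad|D^iu_k|\le C_M\,\ve\, b^{(i-1)k}\quad(i=0,1,2).
\end{equation}
For the same reason, $D\Psi_N$ is at each point of the form $t(I+O(\ve))$ with $t\ge1$. So $\Psi_N$ is strongly monotone for large $N$, and its convex combinations with the identity are diffeomorphisms. Take a cut-off $0\le\chi\le1$ equal to $1$ near $Z$ such that
\[
 \Psi(y,z)=\big(y+\chi(z)(\Psi_N(y)-y),\ z\big)
\]
acts in $U$. It is a diffeomorphism.

We claim that $\Psi\to\id$ uniformly and in $\X$ as $N\to\infty$, with $M$ fixed. We have $D\Psi-I=h=\sum_{k<N}h_k$, where $h_k=D(\chi u_k,0)$. By \eqref{uk}, $\|\Psi-\id\|_\infty+\|h\|_q\le C_M\ve$ and
\[
 \|h_k\|_p\le C_M\ve\,b^{-k/p},\qquad\|Dh_k\|_p\le C_M\ve\,b^{k-k/p}.
\]
If $\gamma<1$, then \eqref{interp} gives $[h]\le C_M\ve\sum_kb^{-k(1-\gamma)/p}\to0$. If $\gamma=1$, then $p>1$ and
\[
 \omega_h(t)\le C_M\ve\sum_{k<N}b^{-k/p}\min\{1,b^kt\}\le C_M\ve\min\{1,\ t^{1/p},\ b^{N(1-1/p)}t\}.
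\]
By \eqref{modulus}, $[h]^p\le C_M\ve^pN\le C_MN^{1-p}\to0$. This proves the claim.

Now apply Lemma \ref{cover} to $K=\Psi^{-1}(\C\times Z)$, with $r=\ell b^{-N}/(16\sqrt n\,M)$. For large $N$, the set $V$ lies in the union of the sets $\Psi_N^{-1}(2Q)\times\{\chi=1\}$ with $Q\in\Q_N$. On each of them $\Psi$ is affine, so we can take $\lambda=CM$, and $|V|\lesssim b^{-N}M^{-m}$. We obtain
\[
 \E(\Psi\circ\Theta-\Psi)\lesssim M^{q-m}b^{-N}+M^{p+\gamma-m}b^{-N(1-\gamma)}\lesssim M^{q-m}.
\]
The word $v=\Psi\Theta$ is regular and covers $\C\times Z$. Since $q<m$, it suffices to choose first $M$ and then $N$ large.
\end{proof}

We can now replace any letter by a word that is almost a homeomorphism.

\begin{prop}\label{letter}
For every letter $f$ there are regular words $v_k$ that converge to $f$, both geometrically and in $\X$, with $\fib v_k\to0$ and $\cav v_k\to0$.
\end{prop}

\begin{proof}
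\emph{Cavities.} By scaling we may assume $f=S$. Apply Lemma \ref{cover} with
\[
 \Psi=S_\rho,\qquad K=\{|y|\le\rho\}\times\supp\chi,\qquad r=\rho/|\log\rho|,\qquad\lambda=C/\rho .
\]
Then $|V|\lesssim\rho^m$ and $\E(S_\rho\circ\Theta-S_\rho)\lesssim|\log\rho|\,\rho^{m-q}$. So the regular words $S_\rho\Theta$ converge to $S$ in $\X$ as $\rho\to0$. The pairs in $\Gamma(S_\rho\Theta)$ have the form $(x,S_\rho(\tilde x))$ with $|x-\tilde x|\le r$. For the pairs in $\Delta(S_\rho\Theta)$ we also have $\tilde x\notin K$, so that $(\tilde x,S_\rho(\tilde x))\in\Delta(S)$. This gives the geometric convergence. As $S_\rho$ is injective and $C/\rho$-Lipschitz, $\fib(S_\rho\Theta)\le2r$ and $\cav(S_\rho\Theta)\lesssim1/|\log\rho|$.

\emph{Smooth letters.} Let $U\subset\Sigma(f)$ be the open set of flat points of $f$, and fix $\ve>0$. Call a word $v$ \emph{admissible} if it is regular, acts in $U$, and satisfies $\disp v<\ve$ and $d(f\circ v,f)<\ve$. We claim that every compact subset of $U$ is covered by an admissible word.

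The identity is admissible. By compactness, it is enough to prove the following step. Suppose that an admissible $v$ covers a compact set $K'$. Let $R\Subset U$ be a box in which $f$ depends only on $x'=(x_i)_{i\notin J}$, where $J$ has $n-m+1$ elements, and let $K\subset R$ be compact. Then some admissible word covers $K'\cup K$.

Take boxes with $K\subset R_0\Subset R_1\Subset R_2\Subset R$. Choose $\delta$ small in terms of these sets, and so small that
\begin{equation}\label{margin}
 \disp v<\ve-2n\delta\quad\text{and}\quad v\text{ covers the closed $2n\delta$-neighbourhood of }K'.
\end{equation}
For $j\in J$, let $\C_j\subset\R^m$ be the Cantor set generated by the marked cubes of side $\delta/(b+1)$ that meet $\pi_j(R_2)$. It meets every vertical segment of length $\delta$ in $\pi_j(R_2)$. Let $Z_j$ be the projection of $\overline{R_2}$ onto the remaining $n-m$ coordinates, and let $T_j=\C_j\times Z_j\subset R$.

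Fix $j\in J$ and apply Lemma \ref{regular}(c) to the regular word $(\id)v$. We replace $\id$ by a word from Lemma \ref{cantor} that acts in $R$ and covers $T_j$, and we replace each letter of $v$ by itself. We choose $\theta$ first, then the word from Lemma \ref{cantor}, and $\theta_2$ last. By (W1)--(W3) and Lemma \ref{comp}(a), the resulting word is admissible, satisfies \eqref{margin} and covers $T_j+a_j$, where $a_j\in\R^n$ is as small as we wish. It can also be made to cover any given compact set that $v$ covered. Doing this for each $j$ in turn, we obtain an admissible $v'$ which satisfies \eqref{margin} and covers all the sets $T_j+a_j$.

If the $a_j$ are small, $\C_j+\pi_j(a_j)$ meets every vertical segment of length $\delta$ in $\pi_j(R_1)$. By (W1), this set has an open neighbourhood $O_j$ such that $v'$ covers $R_1\cap\pi_j^{-1}(O_j)$. Let $\Lambda$ be given by Lemma \ref{stair}. It maps $R$ into itself and preserves $x'$, so
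\[
 f\circ\Lambda=f .
\]
Therefore $\Lambda v'$ is admissible, however large the derivatives of $\Lambda$ are, and it covers $K'$ by \eqref{margin}. Suppose that a $\Delta$-chain of $\Lambda v'$ ends in $K$. It reaches $\Lambda$ at a point $x\in R_0$ which is not flat for $\Lambda$, so $\pi_j(x)\in O_j$ for some $j$. But $v'$ covers such points. Hence $\Lambda v'$ covers $K$, and the claim is proved.

Let $v$ be an admissible word covering $\{x:\dist(x,\R^n\setminus U)\ge\ve\}$. Take a diffeomorphism $f_\tau$ as in the definition of a smooth letter, with $\|f_\tau-f\|_{C^2}<\ve$ and $d(f_\tau\circ v,f)<\ve$. The word $f_\tau v$ is regular. The pairs in $\Gamma(f_\tau v)$ have the form $(x,f_\tau(\tilde x))$ with $|x-\tilde x|<\ve$. For the pairs in $\Delta(f_\tau v)$, the point $\tilde x$ is within $\ve$ of a point that is not flat for $f$. Thus $f_\tau v$ is $C\ve$-near $f$, $\fib(f_\tau v)\le2\ve$ and $\cav(f_\tau v)\le C\ve$, where $C$ depends only on $f$. We finish by letting $\ve\to0$.
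\end{proof}

\section{Proof of the theorem}\label{proof}

We first extend Proposition \ref{letter} from letters to words.

\begin{prop}\label{word}
Let $w$ be a regular word and let $\ve,\eta>0$. There is a regular word $\tilde w$ which is $\eta$-near $w$ and satisfies $d(\tilde w,w)<\eta$, $\fib\tilde w<\ve$ and $\cav\tilde w<\ve$.
\end{prop}

\begin{proof}
By (W3), we may achieve the last two inequalities one after the other. We start with $\fib$. Let $w=(f_1,\dots,f_N)$, let $0<\theta<\min\{1,\eta\}$, and let $\theta_1$ be given by Lemma \ref{regular}(c). Using Proposition \ref{letter}, we choose regular words $v_N,\dots,v_1$, in this order, such that $v_i$ is $\theta$-near $f_i$, $d(v_i,f_i)<\theta_1$ and
\begin{equation}\label{fib}
 \fib(v_i^{a_i}\cdots v_N^{a_N})<\ve\qquad\text{for all }a_i,\dots,a_N\in\R^n\text{ of norm at most }1.
\end{equation}
For $i=N$ we only need $\fib v_N<\ve$. Suppose that \eqref{fib} holds for $i+1$. By compactness there is $t>0$, independent of the translations, such that any pairs $(x,y),(x',y')\in\Gamma(v_{i+1}^{a_{i+1}}\cdots v_N^{a_N})$ with $|y-y'|\le t$ satisfy $|x-x'|<\ve$. Then \eqref{fib} holds for $i$ as soon as $\fib v_i\le t$.

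By compactness again, \eqref{fib} persists when each $v_i$ is replaced by $v_i^{a_i'}$ with $|a_i'|<\theta_2$, if $\theta_2$ is small. We may also assume that these words are $2\theta$-near $f_i$. Lemma \ref{regular}(c) now gives a regular $\tilde w$ with $d(\tilde w,w)<\theta$ and $\fib\tilde w<\ve$. By (W2), it is $\eta$-near $w$ if $\theta$ was small enough.

For $\cav$ we exchange the two factors of $\R^n\times\R^n$ in this argument, and choose the words in the order $v_1,\dots,v_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We first construct a homeomorphism of low rank on a cube. Start from the word $w_0$ of Lemma \ref{basic}. By Proposition \ref{word} and (W3), we can choose inductively regular words $w_k$ and numbers $\theta_k>0$, with $\theta_{k+1}\le\theta_k/2$, such that:
\begin{enumerate}[1)]
\item $w_k$ covers $\frac{11}{10}Q_0$.
\item $w_{k+1}$ is $\theta_k$-near $w_k$, and $d(w_{k+1},w_k)<\theta_k$.
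\item For $k\ge1$, all horizontal and vertical sections of the closed $2\theta_k$-neighbourhood $\mathcal N_k$ of $\Gamma(w_k)$ have diameter less than $1/k$.
\end{enumerate}
Indeed, once $\fib w_k<1/k$ and $\cav w_k<1/k$, property 3) holds for all small $\theta_k$.

The closed sets $\mathcal N_k$ decrease, and their sections are non-empty and compact. By 3), their intersection is the graph of a bijection $g$ of $\R^n$. This graph is closed and $g-\id$ is bounded, so $g$ is a homeomorphism. We have $w_k\to g$ uniformly by 3), and $w_k\to g$ in $\X$ by 2). If $\theta_0$ is small, then $g$ acts in $\frac98Q_0$ and $|g-\id|\le\delta_0$. In particular, $w_k(\frac{17}{16}Q_0)\subset\frac{11}{10}Q_0$ for large $k$. A subsequence of $Dw_k$ converges a.e., so 1) and Lemma \ref{regular}(b) give
\[
 \rank Dg<m\qquad\text{a.e.\ in }\tfrac{17}{16}Q_0 .
\]

Now let $\mathcal W$ be a Whitney decomposition of $\Om$, with the large cubes subdivided down to a fixed side smaller than $\delta$. Let $f$ be obtained by pasting copies of $g^a$ on all its cubes, as in Section \ref{composition}, where $|a|<\theta$ and $\theta<1/100$ is small. Each class contributes a homeomorphism of $\overline\Om$ equal to the identity on $\partial\Om$. So $f$ is such a homeomorphism too, and i) follows from Lemma \ref{paste}.

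A point of $Q\in\mathcal W$ has moved by at most $\ell(Q)/50$ when it reaches the copy of $g$ on $Q$. As $\frac1{50}+\frac1{100}<\frac1{32}$, it is then in the cube where that copy has low rank. By Lemma \ref{compN}, almost surely iii) holds and $\rank Df<m$ a.e.\ in $\Om$.

Finally, Lemma \ref{paste} bounds the expectations of $\int_Q|Df|^q$ and $[Df]^p_{\frac98Q}$ by $C\ell(Q)^n$ and $C\ell(Q)^{n-\gamma}$. The first bound gives $f\in W^{1,q}(\Om,\R^n)$ almost surely, for all $q<m$. If $\Om$ is Lipschitz and $\gamma<1$, then
\[
 \sum_{Q\in\mathcal W}\ell(Q)^{n-\gamma}\le C\int_\Om\big(1+\dist(x,\partial\Om)^{-\gamma}\big)\,dx<\infty .
\]
Applying \eqref{sum} to $\mathbf 1_\Om(Df-I)$, we see that iv) also holds almost surely.
\end{proof}

\section{Sharpness of the result}\label{sharpness}

The main part of Theorem \ref{th2} is a weak form of the constant rank theorem.

\begin{prop}\label{rankthm}
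Let $f\in W^{1,1}_{\rm loc}(\Om,\R^N)$ be continuous, with $\rank Df<n$ a.e.
\begin{enumerate}[(a)]
\item If $Df\in BV_{\rm loc}$, or if $f\in W^{s,p}_{\rm loc}$ with $1<s<2$ and $\gamma=(s-1)p>1$, then $f$ is constant on a non-degenerate arc.
\item If $f\in W^{s,p}_{\rm loc}$ with $1<s<2$ and $0<\gamma'<\gamma\le1$, then for all small $r$ there are $x,y\in\Om$ with $|x-y|\ge r/C$ and $|f(x)-f(y)|\le Cr^{1/(1-\gamma')}$, where $C$ does not depend on $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to a ball, we may assume that the hypotheses hold globally in $\Om$. Constants in this proof may depend on $f$ and on the point chosen below, but not on $r$.

\emph{Step 1: blow-up.} Let $k<n$ be the essential supremum of $\rank Df$. Choose a Lebesgue point $x_0$ of $Df$ at which the rank is $k$. In the $BV$ case we require $|D^2f|(B(x_0,r))\lesssim r^n$. In the fractional case we require that $x_0$ be a Lebesgue point, with finite value, of the integrable function
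\[
 x\mapsto\int_\Om\frac{|Df(x)-Df(y)|^p}{|x-y|^{n+\gamma}}\,dy .
\]
These requirements exclude only a null set. After affine changes of variables, $x_0=0$, $f(0)=0$, and $A=Df(0)$ is the map $x\mapsto(x_1,\dots,x_k,0,\dots,0)$. Put
\[
 f_r(x)=f(rx)/r,\qquad h=\chi\,(Df_r-A),
\]
where $\chi\in C_c^\infty(B(0,6))$ equals $1$ on $B(0,5)$. By scaling, $|Dh|(\R^n)\to0$ as $r\to0$ in the $BV$ case, and $\|h\|_p^p+[h]^p\lesssim r^\gamma$ in the fractional case.

\emph{Step 2: straightening the fibres.} Consider the open set $E=\{\mathcal Mh>\ve\}$. Since $f$ is continuous, the pointwise maximal inequality shows that $f_r-A$ is $C\ve$-Lipschitz on $B(0,1)\setminus E$. We fix $\ve$ so small that the first $k$ components of this restriction extend to a $\frac12$-Lipschitz map $\eta:\R^n\to\R^k$. Then $H=\id+(\eta,0)$ is a $2$-bi-Lipschitz homeomorphism of $\R^n$.

Let $P$ be the open cube of diameter $1$ centred at $H(0)$, so that $H^{-1}(P)\subset B(0,1)$. The map $\tilde f=f_r\circ H^{-1}$ is continuous and belongs to $W^{1,1}(P)$, and $\rank D\tilde f\le k$ a.e. On $P\setminus H(E)$ its first $k$ components are the coordinates $y_1,\dots,y_k$. So at a.e.\ point of this set the first $k$ rows of $D\tilde f$ are $e_1,\dots,e_k$, and the other rows are linear combinations of them. As $k<n$,
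\begin{equation}\label{dn}
 \partial_n\tilde f=0\qquad\text{a.e.\ in }P\setminus H(E).
\end{equation}
Let $\pi$ be the projection along $e_n$. The map $\tilde f$ is absolutely continuous on a.e.\ segment that crosses $P$ in the direction $e_n$. Hence (a) follows from \eqref{dn} once we show that the $(n-1)$-dimensional measure of $\pi(H(E))$ tends to zero with $r$.

\emph{Step 3: the $BV$ case.} We use the capacitary estimate of \cite[Section 4.8]{EvGa92}: if $0\le u\in W^{1,1}(\R^n)$, there is $\psi\in L^{n/(n-1)}$ with $\|D\psi\|_1\le C\ve^{-1}\|Du\|_1$ and $\psi\ge1$ on the open set $\{\mathcal Mu>\ve\}$. Let $K\subset E$ be compact. If $u$ is a fine enough mollification of $|h|$, then $K\subset\{\mathcal Mu>\ve\}$ and $\|Du\|_1\le|Dh|(\R^n)$. On a.e.\ line parallel to $e_n$ that meets $H(K)$, the function $\psi\circ H^{-1}$ has variation at least $1$. Therefore
\[
 |\pi(H(K))|\lesssim\|D\psi\|_1\lesssim|Dh|(\R^n).
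\]
Exhausting $E$ by compact sets, we obtain $|\pi(H(E))|\to0$.

\emph{Step 4: the fractional case.} If $\gamma>1$, put $\gamma'=1$. Let $\mu$ be the measure with density $\int|h(x)-h(y)|^p|x-y|^{-n-\gamma}\,dy$; its mass is at most $Cr^\gamma$. The mean oscillation of $h$ on $B(x,t)$ is at most $C(t^{\gamma-n}\mu(B(x,t)))^{1/p}$. Since $\gamma'<\gamma$ and $\|h\|_1\to0$, a summation over dyadic radii gives $c>0$ with the following property for small $r$. If $\mu(B(x,t))\le ct^{n-\gamma'}$ for all $t_0<t\le1$, then the mean of $|h|$ on $B(x,t)$ is at most $\ve$ for all $t>t_0$. In particular, for $x\in E$ the number
\[
 t_x=\sup\{t\le1:\mu(B(x,t))>ct^{n-\gamma'}\}
\]
is positive. We have $\mu(B(x,t_x))\ge ct_x^{n-\gamma'}$, and the mean of $|h|$ on $B(x,5t_x)$ is at most $\ve$. By Vitali's lemma, $E$ is covered by balls $B_i=B(x_i,5t_i)$ with
\[
 \sum_it_i^{n-\gamma'}\lesssim r^\gamma,\qquad\int_{B_i\cap B(0,1)}|Df_r|\lesssim t_i^n .
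\]
If $\gamma'=1$, then $|\pi(H(E))|\lesssim\sum_it_i^{n-1}\to0$. This completes the proof of (a).

For (b), let $\rho=r^{\gamma'/(1-\gamma')}$. Then
\[
 \sum_{t_i>\rho}t_i^{n-1}\lesssim\rho^{\gamma'-1}r^\gamma=r^{\gamma-\gamma'}\to0,\qquad\sum_{t_i\le\rho}t_i^n\lesssim\rho^{\gamma'}r^\gamma\le\rho .
\]
By the first estimate, at least half of the segments crossing $P$ in the direction $e_n$ miss all the sets $H(B_i)$ with $t_i>\rho$. By the second estimate and \eqref{dn}, the integral of $|\partial_n\tilde f|$ over their union is at most $C\rho$. So $\tilde f$ has variation at most $C\rho$ on one of them. The images of its endpoints under $rH^{-1}$ are the required points, because $r\rho=r^{1/(1-\gamma')}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Part a) follows from Proposition \ref{rankthm}(a). If $f\in W^{s,p}_{\rm loc}$, then a) implies $s<2$, and the same proposition gives $(s-1)p\le1$.

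Suppose that $sp\ge m$. The Gagliardo--Nirenberg embedding $W^{s,p}\cap L^\infty\subset W^{1,sp}$ on balls \cite{BrMi18} gives $f\in W^{1,m}_{\rm loc}$. We exclude this by a standard degree argument. By Fubini's theorem there is an $m$-dimensional plane meeting $\Om$ on which $f$ is in $W^{1,m}_{\rm loc}$, with derivative of rank less than $m$ a.e. Let $D\subset\Om$ be a closed disc in this plane, which we identify with the unit ball of $\R^m$. The inverse of $f|_D$ is continuous on the compact set $f(D)$. Extending it and smoothing, we find a smooth $\Phi:\R^N\to\R^m$ such that $g=\Phi\circ f$ satisfies $|g-\id|<\frac12$ on $D$. Take $\varphi\in C_c^\infty(B(0,\frac12))$ with integral $1$. The mollifications $g_t$ of $g$ in the plane have degree one over $B(0,\frac12)$ for small $t$, so $\int_D\varphi(g_t)\det Dg_t=1$. They converge to $g$ uniformly and in $W^{1,m}(D)$, and $\det Dg=0$ a.e. This contradiction proves b).

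Part c) is trivial for $s=1$. If $s>1$, then b) allows us to use Proposition \ref{rankthm}(b), which gives $r\lesssim r^{\beta/(1-\gamma')}$ for all small $r$. Hence $\beta\le1-\gamma'$, and we let $\gamma'$ tend to $(s-1)p$.
\end{proof}

\end{document}
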